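\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}

\title{Thinness, acyclicity and reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ga}{{\bf\Gamma}}
\newcommand{\La}{{\bf\Lambda}}
\newcommand{\Si}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\Pp}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\Go}{\mathbb{G}_0}
\newcommand{\Eo}{\mathbb{E}_0}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\head}[1]{\bigskip\noindent\underline{\bf #1}\nopagebreak\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $\Ga$ be a non self-dual Borel class of rank at least two. Lecomte found a finite antichain basis, under injective continuous reducibility, for the Borel relations which are not potentially in $\Ga$ and lie in a potentially $F_\sigma$ relation with acyclic symmetrization. We determine how far these two assumptions can be weakened. From rank three on, the same basis works when acyclicity is replaced with the absence of products of two Cantor sets, and this condition is necessary. The class $F_\sigma$ cannot be enlarged: with $G_\delta$ in its place, there is no antichain basis, and no basis of size less than the continuum. We also find the exact threshold for the class of closed sets, and an acyclic Borel graph of uncountable Borel chromatic number with no induced copy of the Kechris-Solecki-Todor\v cevi\'c graph. This answers several questions of Lecomte.

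\section{Introduction}

$\bullet$ We compare binary relations on Polish spaces. If $f:X\to Y$ and $B$ is a relation on $Y$, we set $f^*B:=(f\times f)^{-1}(B)$. The map $f$ is a {\bf homomorphism} from $A$ into $B$ if $A\subseteq f^*B$, and an {\bf embedding} if it is injective, continuous, and $A=f^*B$. When an embedding exists, we write $A\sqsubseteq_cB$ and say that $A$ is {\bf below} $B$. A {\bf basis} for a class of relations is a subclass having an element below each member of the class. The words antichain, minimal and minimum also refer to $\sqsubseteq_c$.

We set $s(A):=A\cup A^{-1}$. A {\bf graph} is a symmetric irreflexive relation, and an {\bf oriented graph} is a relation disjoint from its inverse. As in [L3], $A$ is {\bf Acyclic} if $s(A)$ has no cycle with at least three vertices. We write $\Delta(X)$ for the diagonal of $X$, and $N_t$ for the set of points of $2^\omega$ extending the word $t$. The class of differences of two open sets is $D_2(\Si1)$, and $\check\Ga$ is the dual class of $\Ga$. The non self-dual Borel classes of {\bf rank} $\xi$ are $\Si\xi$ and $\Pp\xi$. The following notion comes from [Lo].

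\begin{defi} (Louveau) A Borel subset of a product of two Polish spaces is $\pot(\Ga)$ if it belongs to $\Ga$ once the factors are given suitable finer Polish topologies.
\end{defi}

Our starting point is the main result of [L3] (Theorem 1.9 there, and the remark following it).

\begin{thm}\label{lec} (Lecomte) Let $\Ga$ be a non self-dual Borel class.\smallskip

\noindent(1) If the rank of $\Ga$ is at least two, then there are $R\subseteq N_0\times N_1$ and an antichain $\cal A$ of fifteen relations on $2^\omega$ with the following properties.\smallskip

(i) The non-$\pot(\Ga)$ Borel relations lying in a $\pot(F_\sigma)$ Acyclic relation have $\cal A$ as a basis.\smallskip

(ii) Those lying in a $\pot(F_\sigma)$ Acyclic oriented graph have $R$ as a minimum.\smallskip

(iii) In the class of (i), the graphs have $s(R)$ as a minimum, and the quasi-orders have $R\cup\Delta(2^\omega)$ as a minimum.\smallskip

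\noindent(2) The non-$\pot(\Pp1)$ Borel relations lying in a $\pot\big(\check D_2(\Si1)\big)$ Acyclic relation have a finite antichain basis.\smallskip

\noindent(3) The non-$\pot(\Si1)$ Borel Acyclic relations have a finite antichain basis.
\end{thm}

Two assumptions are made on the ambient relation, one combinatorial and one topological. The same pair is used in [L4] for the ordinary Borel classes. Theorem 1.11 in [L3] shows that there is no minimum oriented graph without the topological assumption, but this does not exclude a finite basis. The optimality of $F_\sigma$ is left open in [L3] for (i), for graphs, and for (ii) from rank three on.\medskip

\noindent$\bullet$ Our positive result concerns the combinatorial assumption.

\begin{defi} A subset of a product of two Polish spaces is {\bf thin} if it contains no product of two Cantor sets.
\end{defi}

Acyclic relations are thin. So are the relations with countable vertical sections, and those containing no product of two infinite sets. By Baire's theorem, a countable union of thin closed sets is thin. An example is the set of pairs of points of the Euclidean plane at rational distance.

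\begin{thm}\label{pos} Let $\Ga$ be a non self-dual Borel class of rank at least three. Then (i), (ii) and (iii) in Theorem \ref{lec}.(1) hold with ``thin'' instead of ``Acyclic'', for the same $R$ and $\cal A$.
\end{thm}

The rectangular dichotomy in [L3] (Theorem 1.13) extends in the same way.

\begin{cor}\label{rect} Let $\Ga$ be a non self-dual Borel class of rank at least three, $X,Y$ be Polish spaces, and $B$ be a Borel subset of a thin $\pot(F_\sigma)$ subset of $X\times Y$. Then exactly one of the following holds:\smallskip

(a) $B$ is $\pot(\Ga)$,\smallskip

(b) $(f\times g)^{-1}(B)=\{(\alpha,\beta)\mid(0\alpha,1\beta)\in R\}$ for some injective continuous $f:2^\omega\to X$ and $g:2^\omega\to Y$.
\end{cor}

\noindent$\bullet$ One would also like to remove the topological assumption, as in Theorem \ref{lec}.(3). This is impossible for every other class, in a strong sense.

\begin{defi} Let $\cal C$ be a class of relations. Two elements of $\cal C$ are {\bf incompatible} if no element of $\cal C$ is below both. An element $B$ of $\cal C$ is {\bf wild} if every element of $\cal C$ below $B$ is above continuum many pairwise incompatible elements of $\cal C$. We say {\bf $\Ga$-wild} when $\cal C$ is the class of non-$\pot(\Ga)$ Borel relations.
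\end{defi}

\begin{thm}\label{neg} Let $\Ga\neq\Si1$ be a non self-dual Borel class. Then there is a Borel Acyclic relation $O\subseteq N_0\times N_1$ such that $O$ and $s(O)$ are $\Ga$-wild, and\smallskip

(1) if the rank of $\Ga$ is at least two, then $O$ lies in a $G_\delta$ Acyclic subset of $N_0\times N_1$,\smallskip

(2) if $\Ga=\Pp1$, then $O$ is $D_2(\Si1)$ and has a locally countable closure.
\end{thm}

No minimal relation is below a wild one. So (2) gives a negative answer to the question following Theorem 1.12 in [L3], which proposes a finite set of minimal relations as a basis for the non-$\pot(\Pp1)$ Borel Acyclic relations with locally countable closure. We also obtain the exact range of Theorem \ref{lec}.

\begin{cor}\label{range} Let $\Ga\neq\Si1$ be a non self-dual Borel class, $\La$ be a Wadge class of Borel sets, and $\cal D$ be the class of non-$\pot(\Ga)$ Borel relations lying in a $\pot(\La)$ Acyclic relation. The following are equivalent:\smallskip

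(a) $\cal D$ has a finite basis,\smallskip

(b) $\cal D$ has an antichain basis, or a basis of size less than the continuum,\smallskip

(c) either the rank of $\Ga$ is at least two and $\La\subseteq F_\sigma$, or $\Ga=\Pp1$ and $\La\subseteq\check D_2(\Si1)$.
\end{cor}

The two other assumptions in Theorem \ref{pos}, thinness and the bound on the rank, are optimal too.

\begin{thm}\label{opt} Let $\Ga$ be a non self-dual Borel class.\smallskip

(1) If the rank of $\Ga$ is at least three, then a $\pot(F_\sigma)$ relation has a $\Ga$-wild subset exactly when it is not thin.\smallskip

(2) If $\Ga\in\{\Pp1,\Si2,\Pp2\}$, then some thin $F_\sigma$ relation has a $\Ga$-wild subset.
\end{thm}

\noindent$\bullet$ Let $\Go$ be the oriented graph of [K-S-T], recalled in Section 2. By Theorem 1.8 in [L3], $s(\Go)$ is below every analytic graph which has no Borel countable coloring and lies in a $\pot(F_\sigma)$ acyclic graph. In particular, it is minimal among the graphs without Borel countable coloring. Section 2 of [L3] asks whether acyclicity alone is enough. It is not.

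\begin{thm}\label{col} There is an acyclic Borel graph on $2^\omega$ which is wild in the class of Borel graphs without Borel countable coloring. In particular, $s(\Go)$ is not below it.
\end{thm}

\noindent$\bullet$ The closest earlier negative results are in [L1] and [L-M]. The first paper gives continuum many incomparable minimal non-$\pot(\Pp1)$ relations. The second shows that neither the non-$\pot(\Pp1)$ sets nor the analytic graphs without Borel countable coloring have an antichain basis. Acyclicity is not required there.

The proof of Theorem \ref{pos} follows the plan of Theorem 4.10 in [L3]. The new step is to reserve some coordinates which carry no complexity, and to use them to move two non-adjacent vertices independently. For the negative results, we add edges to a standard example so that each of its copies receives a new edge, while no cycle appears. The arguments against cycles are in the spirit of small cancellation theory. The use of patterns which survive in all copies recalls the colorings of Baumgartner (see [B] and [L4]).\medskip

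\noindent$\bullet$ Section 2 contains the results that we quote and a criterion for wildness. Section 3 proves Theorem \ref{pos}, and Theorem \ref{neg} for $\Ga\supseteq\Pp2$. Sections 4 and 5 treat the remaining cases, of rank two and one. Theorem \ref{col} is proved in Section 6.

\section{General facts}

We use the notation of [K]. We identify $2^\omega$ with the power set of $\omega$, and write $+$ for the symmetric difference. Thus $\Eo:=\{(x,y)\mid x+y\mbox{ is finite}\}$. If $x\neq y$, then $\delta(x,y):=\min(x+y)$. For a Borel class $\Ga$, the class $\pot(\Ga)$ is closed under finite unions, finite intersections and pre-images by products of Borel maps. For relations, one can use the same finer topology on both factors.

\head{The standard examples}

\noindent{\bf Notation.} $\bullet$ Fix words $s_n\in2^n$ such that every word is extended by some $s_n$, and set
$$\Go:=\{(s_n0\gamma,s_n1\gamma)\mid n\in\omega\wedge\gamma\in2^\omega\}.$$
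If two sequences differ at exactly one coordinate, then this coordinate is the {\bf level} of the pair. Let $\Go^N$ be the set of pairs $(s_n0w,s_n1w)$ of length $N$. By induction, $s(\Go^N)$ is a tree (a connected acyclic graph) on $2^N$.

Let $(t_0,\dots,t_r)$ be a directed $\Go^N$-path and $i\leq r$. We can {\bf insert an edge} at $t_i$, of arbitrarily large level $n$: choose $s_n=t_iw$, and pass to the directed path $(t_0w0,\dots,t_iw0,t_iw1,\dots,t_rw1)$.\medskip

\noindent$\bullet$ Let $\langle\cdot,\cdot\rangle:\omega^2\to\omega$ be the usual bijection, with inverse $n\mapsto((n)_0,(n)_1)$. We fix the frame of Section 3 in [L3]. It is a sequence of pairs $(u_n,v_n)\in2^n\times2^n$ such that the sets defined by $T_1:=\{(0,1)\}$ and
$$T_{n+1}:=\{(s\varepsilon,t\varepsilon)\mid(s,t)\in T_n\wedge\varepsilon\in2\}\cup\{(u_n0,v_n1)\}$$
satisfy $(u_n,v_n)\in T_n$ for $n\geq1$, and the following density condition:\smallskip

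\noindent(F) if $(s,t)\in T_n$ and $p\in\omega$, then $(u_l,v_l)=(s0^{l-n},t0^{l-n})$ for some $l\geq n$ with $(l)_0=p$.\smallskip

\noindent We set $\T:=\{(x,y)\mid\forall n\geq1\ (x|n,y|n)\in T_n\}$ and $C:=s(\T)$. By induction, $s(T_n)$ is a tree on $2^n$. So $C$ is a closed acyclic graph, whose restriction to each $\Eo$-class is connected. If $(x,y)\in\T$ and $n\in x+y$, then $x$ extends $u_n0$ and $y$ extends $v_n1$.\medskip

\noindent$\bullet$ We call ${\cal I}\subseteq2^\omega$ {\bf suitable} for $\Ga$ if it is in $\check\Ga\setminus\Ga$, is $\Eo$-invariant, and satisfies $x\in{\cal I}\Leftrightarrow i[x]\in{\cal I}$ for every injection $i:\omega\to\omega$ with $(i(m))_0=(m)_0$ for all $m$. We set $S_{\cal I}:=\{(x,y)\in\T\mid x+y\in{\cal I}\}$.\medskip

In addition to Theorem \ref{lec}, we use the two following known results. The first collects Theorem 3.5, Corollary 3.8, Lemma 3.16 and the definition of $R$ in Sections 5 and 6 of [L3]. Part (c) rests on [L2], and its injectivity is due to Debs.

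\begin{thm}\label{DL} (Debs, Lecomte) Let $\Ga$ be a non self-dual Borel class of rank at least two.\smallskip

(a) If $\cal I$ is suitable, then $S_{\cal I}$ is not $\pot(\Ga)$.\smallskip

(b) $R$ is dense in $\T$ and equals $S_{\cal I}$ for some suitable $\cal I$. It is $\T\cap\Eo$ if $\Ga=\Pp2$, and $\T\setminus\Eo$ if $\Ga=\Si2$.\smallskip

(c) If the rank is at least three, $\cal I$ is suitable and $B$ is a non-$\pot(\Ga)$ Borel relation on a Polish space $X$, then $\T\cap f^*B=S_{\cal I}$ for some injective continuous $f:2^\omega\to X$.
\end{thm}

The second comes from [K-S-T] and [L1] (see Theorems 1.2 and 1.5 in [L3]).

\begin{thm}\label{KST} Let $B$ be a Borel relation on a Polish space $X$.\smallskip

(a) (Kechris, Solecki, Todor\v cevi\'c) If $B$ is irreflexive and Acyclic, then it has no Borel countable coloring exactly when there is an injective continuous homomorphism from $\Go$ into $B$.\smallskip

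(b) (Lecomte) $B$ is not $\pot(\Pp1)$ exactly when there are continuous $k_0,k_1:2^\omega\to X$ such that $(k_0\times k_1)^{-1}(B)$ contains $\Go$ and is disjoint from $\Delta(2^\omega)$.
\end{thm}

\head{Copies}

Let $\Ga$ have rank at least two. A {\bf copy} is an injective continuous $f:2^\omega\to2^\omega$ with $C\subseteq f^*C$ and $C\cap f^*s(R)=s(R)$. Copies are closed under composition.

A {\bf spreading map} is a map of the form $h(\alpha)=w_0\alpha(0)w_1\alpha(1)\dots$, where the $w_m$ are words. We write $i_h(m)$ for the position of $\alpha(m)$ in $h(\alpha)$, so that $h(\alpha)+h(\beta)=i_h[\alpha+\beta]$. For $t\in2^m$ we set $h(t):=w_0t(0)\dots t(m-1)w_m$. Then\smallskip

- $h$ is a homomorphism from $\Go$ into itself if $h(s_m)=s_{i_h(m)}$ for all $m$,\smallskip

- $h$ is a copy if $w_0$ is empty and, for all $m\geq1$, $\big(h(u_m),h(v_m)\big)=(u_{i_h(m)},v_{i_h(m)})$ and $(i_h(m))_0=(m)_0$.\smallskip

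\noindent In both cases, once the earlier conditions are met, the condition at $m$ can be met by a word $w_m$ extending any prescribed word.

\begin{lem}\label{many} (a) There are continuum many copies with pairwise disjoint ranges.\smallskip

(b) There are continuum many spreading homomorphisms $h$ from $\Go$ into itself with pairwise disjoint ranges and pairwise almost disjoint sets $i_h[\omega]$.
\end{lem}

\begin{pf} For $\xi\in2^\omega$, we build $h_\xi$ as above, with $w_0$ independent of $\xi$, and with $w_{m+1}$ starting with $\xi(m)$ and depending only on $\xi|(m+1)$. If $\xi\neq\xi'$, then some coordinate $k$ is constant on the ranges of $h_\xi$ and $h_{\xi'}$, with different values. In (b), a number $n>k$ cannot be in both $i_{h_\xi}[\omega]$ and $i_{h_{\xi'}}[\omega]$, since $s_n(k)$ would take both values.
\end{pf}

\head{Wild relations}

\begin{lem}\label{wild} (a) No minimal element of $\cal C$ is below a wild element. A downward closed subclass of $\cal C$ containing a wild element has no antichain basis, and no basis of size less than the continuum.\smallskip

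(b) If $O\subseteq N_0\times N_1$ and $s(O)$ is $\Ga$-wild, then $O$ is $\Ga$-wild.
\end{lem}

\begin{pf} (a) Any two elements below a minimal one are compatible, and the members of an antichain basis are minimal. Moreover, an element of a basis is below at most one member of a pairwise incompatible family.

(b) Any $A\sqsubseteq_cO$ is the intersection of $s(A)$ with a clopen rectangle, so $A$ is $\pot(\Ga)$ exactly when $s(A)$ is. If it is not, take continuum many pairwise incompatible relations $f_\xi^*s(A)$ below $s(A)$. The relations $f_\xi^*A$ are not $\pot(\Ga)$. They are pairwise incompatible, because the symmetrization of a common lower bound is a common lower bound of their symmetrizations.
\end{pf}

\begin{lem}\label{crit} Let $\Ga$ be a non self-dual Borel class of rank at least two, $H\subseteq(N_0\times N_1)\setminus\T$ be in $\Ga$, and $B:=s(R\cup H)$. Assume that the ranges of any two copies $f,g$ with $f^*B=g^*B$ meet. Then $B$ is $\Ga$-wild.
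\end{lem}

\begin{pf} As $B\cap C=s(R)$, every copy $f$ satisfies $\T\cap f^*B=R$. So the restriction of $B$ to the range of a copy is not $\pot(\Ga)$.

Let $A$ be a non-$\pot(\Ga)$ relation, and $\varphi,\psi$ be embeddings of $A$ into $B$. We set $A':=A\cap\varphi^*C\cap\psi^*C$. As $A=A'\cup\varphi^*s(H)\cup\psi^*s(H)$, the Borel graph $A'$ is not $\pot(\Ga)$. It lies in the closed acyclic graph $\varphi^*C\cap\psi^*C$, so Theorem \ref{lec} gives an embedding $k$ of $s(R)$ into $A'$. As $s(R)$ is dense in $C$, the map $k$ sends $C$ into this closed graph. It follows that $\varphi\circ k$ and $\psi\circ k$ are copies. Both pull $B$ back to $k^*A$, so their ranges meet.

This proves that non-$\pot(\Ga)$ restrictions of $B$ to disjoint compact sets are incompatible. Now let $h$ run over the copies of Lemma \ref{many}.(a). The restrictions of $B$ to the ranges of the copies $\varphi\circ k\circ h$ are pairwise incompatible. They are below $A$, since $\varphi$ restricts to a homeomorphism on the compact range of $k$.
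\end{pf}

\section{The classes of rank at least three}

\head{Thin relations}

The reserved coordinates are those in $J:=\{n\mid(n)_0=0\}$.

\begin{lem}\label{fiber} Comeager many $z\in2^\omega$ have the following property. Whenever $(z|k,t)\in s(T_k)$, the set
$$P(z,t):=\{y\in N_t\mid(z,y)\in C\wedge(z+y)\setminus k\subseteq J\}$$
is a Cantor set.
\end{lem}

\begin{pf} For $(s,t)\in s(T_l)$, let $U_{s,t}$ be the set of $\gamma$ such that $(s\gamma,t\gamma+\{n\})\in C$ for some $n\in J\setminus l$. By (F), any word extends to a word $w$ with $\{sw,tw\}=\{u_n,v_n\}$ and $n\in J$. Then $N_{w0}$ or $N_{w1}$ lies in $U_{s,t}$. So $U_{s,t}$ has a dense interior, and comeager many $z$ satisfy $\gamma\in U_{s,t}$ for all $(s,t)$ and $\gamma$ with $z=s\gamma$.

Fix such a $z$. The set $P(z,t)$ is closed and nonempty. Let $y\in P(z,t)$ and $l\geq k$, and write $z=(z|l)\gamma$. For some $n\in J\setminus l$, both $(y|l)\gamma$ and $(y|l)\gamma+\{n\}$ are in $P(z,t)$. So $y$ is not isolated.
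\end{pf}

\begin{thm}\label{thin} Let $F$ be a thin $F_\sigma$ relation on $2^\omega$. Then there are an injective continuous homomorphism $h$ from $\T$ into itself and an injection $i:\omega\to\omega$, with $(i(m))_0=(m)_0$ for all $m$, such that\smallskip

(a) $h^*F\subseteq C\cup\Delta(2^\omega)$,\smallskip

(b) $h(\alpha)+h(\beta)$ and $i[\alpha+\beta]$ agree outside $J$, for all $\alpha,\beta$.
\end{thm}

\begin{pf} An {\bf approximation} is an injective homomorphism $\sigma:2^m\to2^k$ from $T_m$ into $T_k$. A {\bf $J$-extension} of $\sigma$ is an approximation $\sigma':2^m\to2^{k'}$ such that $\sigma'(t)$ extends $\sigma(t)$ for all $t$, and $\sigma'(t)(n)$ does not depend on $t$ if $k\leq n<k'$ and $n\notin J$.\medskip

\noindent{\bf Claim.} {\it Let $K$ be a thin closed relation, and $r,r'\in2^m$ be distinct and not adjacent in $s(T_m)$. Then $\sigma$ has a $J$-extension $\sigma'$ such that $N_{\sigma'(r)}\times N_{\sigma'(r')}$ is disjoint from $K$.}\medskip

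Let $r,c,c'$ be the first three vertices of the path from $r$ to $r'$. Deleting the edges $\{r,c\}$ and $\{c,c'\}$ cuts $s(T_m)$ into three components, and $r'$ is in the component of $c'$. Take $z=\sigma(c)\zeta$ as in Lemma \ref{fiber}. The sets
$$P(z,\sigma(r))\quad\mbox{and}\quad\{\sigma(r')\eta\mid\sigma(c')\eta\in P(z,\sigma(c'))\}$$
are Cantor sets. So their product contains a pair $(\sigma(r)\xi,\sigma(r')\eta)$ outside $K$. Let $\hat\sigma(t)$ be $\sigma(t)\xi$, $\sigma(t)\zeta$ or $\sigma(t)\eta$, according as $t$ is in the component of $r$, $c$ or $c'$.

Then $\hat\sigma$ sends $T_m$ into $\T$. For the two deleted edges this comes from the definition of $P$, and the ends of any other edge receive the same tail. The three tails agree at the positions outside $J$. As $K$ is closed, we can take $\sigma'(t):=\hat\sigma(t)|k'$ with $k'$ large.\hfill$\diamond$\medskip

Write $F$ as an increasing union of closed sets $K_m$. We build approximations $\sigma_m$ with domain $2^m$. Let $\sigma_1$ be the identity, and $i(0):=0$. Given $\sigma_m$, (F) provides $N$ and $i(m)$ with $(i(m))_0=(m)_0$ and
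$$\big(\sigma_m(u_m)0^N,\sigma_m(v_m)0^N\big)=(u_{i(m)},v_{i(m)}).$$
Then $t\varepsilon\mapsto\sigma_m(t)0^N\varepsilon$ is an approximation. We get $\sigma_{m+1}$ from it by applying the claim, with $K_{m+1}$, to each ordered pair of distinct non-adjacent vertices in turn.

We set $h(\alpha):=\bigcup_m\sigma_m(\alpha|m)$. This is an injective continuous homomorphism from $\T$ into itself. We have $h(\alpha)(i(m))=\alpha(m)$, and the coordinates outside $J\cup i[\omega]$ are constant on the range of $h$. This gives (b). If $(\alpha,\beta)\notin C\cup\Delta(2^\omega)$, then $\alpha|m$ and $\beta|m$ are distinct and non-adjacent for all large $m$. So $(h(\alpha),h(\beta))$ is in no $K_m$, which gives (a).
\end{pf}

\begin{pf}[Proof of Theorem \ref{pos}] Starting from a suitable set ${\cal I}_0$, we define
$${\cal I}:=\big\{x\mid\{\langle p,q\rangle\mid\langle p+1,q\rangle\in x\}\in{\cal I}_0\big\}.$$
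This set is Wadge equivalent to ${\cal I}_0$ and inherits its two invariance properties, so it is suitable. Membership in $\cal I$ does not depend on the coordinates in $J$.

Let $B$ be a non-$\pot(\Ga)$ Borel subset of a thin $\pot(F_\sigma)$ relation $F$. We refine the topology so that $F$ is $F_\sigma$. Theorem \ref{DL}.(c) gives an injective continuous $f$ with $\T\cap f^*B=S_{\cal I}$. We apply Theorem \ref{thin} to the thin $F_\sigma$ relation $f^*F$, and set $g:=f\circ h$. By (b), $\T\cap g^*B=S_{\cal I}$, so $g^*B$ is not $\pot(\Ga)$. By (a), the $F_\sigma$ relation $g^*F$ is Acyclic.

If $F$ is an oriented graph, then so is $g^*F$. If $B$ is a graph or a quasi-order, then so is $g^*B$. Thus the relevant part of Theorem \ref{lec}.(1) applies to $g^*B$, which is below $B$. Finally, the proposed basis elements belong to the enlarged classes, since Acyclic relations are thin.
\end{pf}

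\begin{pf}[Proof of Corollary \ref{rect}] The alternatives exclude each other since $R$ is not $\pot(\Ga)$. We view the subsets of $X\times Y$ as oriented graphs on the disjoint sum of $X$ and $Y$. If (a) fails, then Theorem \ref{pos} gives an embedding $k$ of $R$ into $B$. As $(0\alpha,1\alpha)\in\overline R$ for all $\alpha$, it sends $N_0$ into $X$ and $N_1$ into $Y$. We set $f(\alpha):=k(0\alpha)$ and $g(\beta):=k(1\beta)$.
\end{pf}

\head{A wild graph}

In the rest of this section, $\Ga$ is any non self-dual Borel class containing $\Pp2$.\medskip

\noindent{\bf Notation.} A {\bf ray} is a sequence $(z_i)_{i\in\omega}$ such that $(z_i,z_{i+1})\in C$, $z_i\neq z_{i+2}$, and $m_i:=\delta(z_i,z_{i+2})$ is strictly increasing. It goes {\bf from} $z_0$ {\bf to} $\lim_jz_{2j+1}$. Its {\bf trace} is the element of $2^\omega$ whose $j$-th term is $1$ exactly when $z_{2j}<_{\rm lex}z_{2j+2}$.

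Let $p_n(x,y)$ be the path from $x|n$ to $y|n$ in the tree $s(T_n)$. Consider a ray from $x$ to $y$, let $k$ be least with $m_k\geq n$, and let $\ell_n$ be the odd element of $\{k,k+1\}$. As $z_i|n=z_{i+2}|n$ exactly when $i\geq k$, we get
\begin{equation}\label{ray}
p_n(x,y)=(z_i|n)_{i\leq\ell_n},\qquad\mbox{with $(\ell_n)$ non-decreasing and unbounded.}
\end{equation}
Thus $(x,y)\notin C$, and the ray is determined by $(x,y)$. There is no ray from $y$ to $x$, since the numbers $m_i$ decrease along the reversed paths.

Fix a continuous injection $\theta$ from $2^\omega$ into the irrationals of $(0,\frac12)$. We code $x$ by the Sturmian sequence
$$c_x(j):=\lfloor(j+1)\theta(x)\rfloor-\lfloor j\theta(x)\rfloor.$$
The map $x\mapsto c_x\in2^\omega$ is continuous, and any sum of $L$ consecutive terms of $c_x$ is within $1$ of $L\theta(x)$. We set
$$H:=\{(x,y)\in N_0\times N_1\mid\mbox{there is a ray from $x$ to $y$ with trace }c_x\}.$$

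\begin{lem}\label{Hac} $H$ is $G_\delta$, and $\T\cup H$ is Acyclic.
\end{lem}

\begin{pf} Let $(x,y)\in N_0\times N_1$, and write $p_n(x,y)=(z^n_i)_{i\leq\ell_n}$. Then $(x,y)\in H$ exactly when the following hold.\smallskip

(1) For all $n$, $\ell_n\leq\ell_{n+1}$ and $z_i^{n+1}$ extends $z_i^n$ if $i\leq\ell_n$.

(2) For all $n$, the numbers $\delta(z^n_i,z^n_{i+2})$ increase strictly with $i$, and $z^n_{2j}<_{\rm lex}z^n_{2j+2}\Leftrightarrow c_x(j)=1$ if $2j+2\leq\ell_n$.

(3) The sequence $(\ell_n)$ is unbounded.\smallskip

\noindent Indeed, these conditions are necessary by (\ref{ray}), and if they hold then $z_i:=\bigcup_nz_i^n$ defines the required ray. The first two are closed and the third is $G_\delta$.

Suppose that $C\cup s(H)$ has a cycle. As $C$ is acyclic, one of its edges comes from some $(x,y)\in H$, with ray $(z_i)$. As $s(T_n)$ is a tree, each edge of $p_n(x,y)$ lies on $p_n(x',y')$ for some other edge $\{x',y'\}$ of the cycle. So one such $\{x',y'\}$ has the property that the number $L_n$ of edges common to $p_n(x,y)$ and $p_n(x',y')$ is unbounded. It is not an edge of $C$, so we may assume that $(x',y')\in H$, with ray $(z'_i)$.

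The common edges form a subpath. If $L_n\geq3$, then both rays run through it in the same direction, namely that in which the $m_i$ increase. The two indices of a common vertex have the same parity, which is its first coordinate. Hence $c_x$ and $c_{x'}$ have arbitrarily long blocks in common, so $\theta(x)=\theta(x')$ and $x=x'$.

The subpath also contains a vertex $z_i|n=z'_{i'}|n$ with $i,i'$ odd and at least $L_n-1$. As $z_i|i=y|i$ and $z'_{i'}|i'=y'|i'$, the points $y,y'$ agree below $\min(n,L_n-1)$. So $y=y'$. The two edges are thus equal, a contradiction.
\end{pf}

\begin{lem}\label{Hrig} Let $B:=s(R\cup H)$, and $f,g$ be copies with $f^*B=g^*B$. Then the ranges of $f$ and $g$ meet.
\end{lem}

\begin{pf} A {\bf fork} consists of two elements $(a,b),(a',b)$ of $C$ with $a\neq a'$. Every nonempty open subset of $C$ contains a fork. Indeed, by (F) it contains $C\cap(N_{u_l}\times N_{v_l})$ or its inverse for some $l$, and $(v_l0\gamma,u_l0\gamma,v_l1\gamma,u_l1\gamma)$ is a $C$-path.

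The {\bf sign} of a fork is $0$ if $(f(a),f(a'))$ and $(g(a),g(a'))$ are in the same lexicographic order, and $1$ otherwise. It does not change if $a$ and $a'$ are exchanged. There are $\eta\in2$ and a nonempty open $V\subseteq\{(a,b)\in C\mid f(a)\in N_0\}$ such that every nonempty open subset of $V$ contains a fork of sign $\eta$. Indeed, if this fails for $\eta=0$, then all the forks in some nonempty open set have sign $1$.

We build paths $(t_0,\dots,t_{i+1})$ in trees $s(T_n)$, each step lengthening the words and adding a vertex. We start with an edge $(t_0,t_1)$ such that $C\cap(N_{t_0}\times N_{t_1})\subseteq V$. Each later vertex will extend this initial $t_0$ or $t_1$, according to the parity of its index. Step $i$ is as follows.\smallskip

- Let $M$ exceed the numbers recorded at the earlier steps. Append the same number of zeros to all vertices, so that the first $M$ coordinates of $f$ and $g$ are constant on $N_{t_i}$. If $i=2j$, ensure also that $c_{f(x)}(j)$ has a constant value $\varepsilon$ for $x\in N_{t_0}$.\smallskip

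- Choose a fork $(a,b),(a',b)$ in $N_{t_i}\times N_{t_{i+1}}$. If $i$ is even, take it of sign $\eta$, and name its points so that $f(a)<_{\rm lex}f(a')\Leftrightarrow\varepsilon=1$. Record $\delta(f(a),f(a'))$ and $\delta(g(a),g(a'))$. Both are at least $M$.\smallskip

- Choose $n'$ so large that the coordinates of $f$ and $g$ up to and including the recorded numbers are constant on $N_{a|n'}$ and on $N_{a'|n'}$. Write $a|n'=t_iw$. The new path is $(t_0w,\dots,t_iw,b|n',a'|n')$.\smallskip

In the limit we get a $C$-path $(a_i)_{i\in\omega}$ such that $(f(a_i))$ and $(g(a_i))$ are rays. The first starts in $N_0$ and has trace $c_{f(a_0)}$. The second has the same trace if $\eta=0$, and the complementary trace if $\eta=1$.

As $f$ is a homeomorphism onto its compact range, $(a_{2j+1})$ has a limit $b$. Then $(f(a_0),f(b))\in H$, so $(g(a_0),g(b))\in B$. By the remarks following (\ref{ray}), this pair is in $H$, and the trace of $(g(a_i))$ is $c_{g(a_0)}$. Comparing the densities of ones, we see that $\theta(g(a_0))$ is $\theta(f(a_0))$ or $1-\theta(f(a_0))$. As $\theta<\frac12$, we get $f(a_0)=g(a_0)$.
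\end{pf}

\begin{pf}[Proof of Theorem \ref{neg} when $\Ga\supseteq\Pp2$] We set $O:=R\cup H$, a subset of $\T\cup H$, and apply Lemmas \ref{Hac}, \ref{Hrig}, \ref{crit} and \ref{wild}.(b).
\end{pf}

\begin{pf}[Proof of Theorem \ref{opt}.(1)] The elements of $\cal A$ are minimal, since they form an antichain basis of a downward closed class. So Theorem \ref{pos} shows that a thin $\pot(F_\sigma)$ relation has no $\Ga$-wild subset.

A relation which is not thin contains a product $K_0\times K_1$ of disjoint Cantor sets. We transfer $O$ to a set $O'\subseteq K_0\times K_1$, using homeomorphisms from $N_\varepsilon$ onto $K_\varepsilon$. If $f$ embeds a non-$\pot(\Ga)$ relation into $O'$, then the restriction of this relation to $f^{-1}(K_0\cup K_1)$ is not $\pot(\Ga)$ and is below $O$. So $O'$ is $\Ga$-wild.
\end{pf}

\section{The classes of rank two}

To apply Lemma \ref{crit} to $\Si2$, we need an $F_\sigma$ set of new edges. We define it with the Schreier family.\medskip

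\noindent{\bf Notation.} Let $(u,v)$ be in some $T_n$ or in $\T$, and $D:=u+v$. The {\bf cube} of $(u,v)$ is the set of sequences $x$ of the same length which agree with $u$ outside $D$. The following notions are relative to this cube.\smallskip

- The {\bf opposite} of $x$ is $\bar x:=x+D$.\smallskip

- The {\bf switch set} $\sigma(x)$ is the set of $m\in D\setminus\{0\}$ such that $x$ has different values at $m$ and at the predecessor of $m$ in $D$. Thus $\sigma(\bar x)=\sigma(x)$, and $\sigma(u)=\sigma(v)=\emptyset$.\smallskip

- We call $x$ {\bf small} if $\sigma(x)$ is empty or $|\sigma(x)|\leq\min\sigma(x)$, and {\bf full} if $\sigma(x)$ is nonempty and $|\sigma(x)|=\min\sigma(x)$.\smallskip

\noindent The pair $(x,\bar x)$ determines the cube, since $(u,v)=(x\cap\bar x,x\cup\bar x)$. We set
$$H':=\{(x,\bar x)\mid x\in N_0\mbox{ is a full point of the cube of an element of }\T\},$$
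a subset of $(N_0\times N_1)\setminus\T$.

The set $\{(x,y)\in N_0\times N_1\mid(x\cap y,x\cup y)\in\T\}$ is closed, and the switch set is a continuous function on it. The families of nonempty sets $\sigma$ with $|\sigma|\geq\min\sigma$, and with $|\sigma|>\min\sigma$, are open. So $H'$ is $D_2(\Si1)$. As a full point has finitely many switches,
\begin{equation}\label{transl}
s(\T\cup H')\subseteq\{(x+t,y+t)\mid(x,y)\in C\wedge t\mbox{ is finite}\}.
\end{equation}

Let $G_n$ be the graph on $2^n$ joining $t$ to $\bar t$ whenever $t$ is a full point of the cube of an element of $T_n$. Then $s(H')\cap\Eo$ is the set of pairs $(s\gamma,t\gamma)$ with $(s,t)$ in some $G_n$.

\begin{lem}\label{cube} Let $n\geq1$. Then $G_n$ is acyclic. If two distinct small points of the cube of an element of $T_n$ are $G_n$-connected, then they are full and opposite.
\end{lem}

\begin{pf} We argue by induction, $G_1$ being empty. Let $Q$ and $Q^+$ be the cubes of $(u_n,v_n)$ and $(u_n0,v_n1)$. If $t\varepsilon$ is small in $Q^+$, then $t$ is small in $Q$. For $t\in Q$, the switch sets of $t\varepsilon$ and $\bar t\varepsilon$ in $Q^+$ are $\sigma(t)$ and $\sigma(t)\cup\{n\}$, in some order. So these two points are not both small if $t$ is full. With the induction assumption, this shows:\smallskip

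\noindent$(*)$ if $s\varepsilon$ and $t\varepsilon$ are distinct small points of $Q^+$, then $s$ and $t$ are not $G_n$-connected.\smallskip

The graph $G_{n+1}$ consists of a copy of $G_n$ for each value of the last coordinate, and of the edges $\{r0,\bar r1\}$ with $r0$ full in $Q^+$. By $(*)$, each component of either copy meets at most one of these edges. So $G_{n+1}$ is acyclic, and $s\varepsilon,t\varepsilon$ are $G_{n+1}$-connected only if $s,t$ are $G_n$-connected. This proves the second assertion for all cubes except $Q^+$.

Two distinct connected small points of $Q^+$ have the form $s0$ and $t1$, by $(*)$. They are joined through an edge $\{r0,\bar r1\}$, and $(*)$ gives $s=r$ and $t=\bar r$.
\end{pf}

\begin{lem}\label{H'ac} The relation $(\T\setminus\Eo)\cup H'$ is Acyclic.
\end{lem}

\begin{pf} As $C$ is acyclic and connects each $\Eo$-class, it induces an acyclic graph on the set of classes, and two classes are joined by at most one edge of $C$.

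Suppose that there is a cycle. By Lemma \ref{cube}, some of its edges are outside $\Eo$. By (\ref{transl}), these edges project to a closed walk in the graph on the classes, and this walk must backtrack. So the cycle has two distinct edges $(x,y),(x',y')\notin\Eo$ such that $(x,x')\in\Eo$, and $y,y'$ are equal or connected in $s(H')\cap\Eo$.

Each of these edges is a pair of opposite small points in the cube of an element of $\T\setminus\Eo$ joining the same two classes. So the cube is the same for both, say that of $(u,v)$. As the edges are distinct, $y\neq y'$. As $y+y'$ is finite, $y$ and $y'$ are not opposite. For large $n$, the words $y|n$ and $y'|n$ are then distinct, non-opposite, $G_n$-connected small points of the cube of $(u|n,v|n)$. This contradicts Lemma \ref{cube}.
\end{pf}

\begin{lem}\label{H'rig} Let $\Ga$ have rank two, $B:=s(R\cup H')$, and $f,g$ be copies with $f^*B=g^*B$. Then the ranges of $f$ and $g$ meet.
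\end{lem}

\begin{pf} By Theorem \ref{DL}.(b), $f$ and $g$ send $C\cap\Eo$ into $\Eo$. So, for $(s,t)\in T_n$, the continuous maps $\gamma\mapsto f(s\gamma)+f(t\gamma)$ and $\gamma\mapsto g(s\gamma)+g(t\gamma)$ take countably many values. By Baire's theorem, both are constant on some $N_w$.

Using this and (F), we build pairs $(a_j,b_j)\in\bigcup_nT_n$, each extending the previous one, and finite sets $D^f_j,D^g_j$. We require that the sets $D_j:=a_j+b_j$ increase strictly, and that the following hold for $f$, and likewise for $g$:\smallskip

(1) $f(x+D_j)=f(x)+D^f_j$ for all $x\in N_{a_j}\cup N_{b_j}$,\smallskip

(2) the coordinates of $f$ up to and including $\max D_j^f$ are constant on $N_{a_j}$ and on $N_{b_j}$.\smallskip

\noindent By (2), $D_j^f$ is an initial segment of $D^f_{j+1}$. It is a proper one, by (1) and the injectivity of $f$. So the numbers $p^f_j:=\min(D^f_{j+1}\setminus D^f_j)$ are positive and strictly increasing. We define $p_j^g$ similarly.

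Fix $j$, a set $I$ of size $p_j^f$ with least element $j$, and $k>\max I$. We set
$$x:=a_k0^\infty,\quad y:=b_k0^\infty,\quad x':=x+\sum_{i\in I}D_i,\quad y':=y+\sum_{i\in I}D_i.$$
If we add the $D_i$ in decreasing order of $i$, then (1) applies at each step. So $f(x')=f(x)+\sum_{i\in I}D_i^f$, and similarly for $y'$. Thus $f(x')$ and $f(y')$ are opposite points of the cube of the edge $\{f(x),f(y)\}$, with switch set $\{p_i^f\mid i\in I\}$. They are full, so $(x',y')\in f^*B=g^*B$.

In the same way, $g(x')$ and $g(y')$ are opposite points with switch set $\{p_i^g\mid i\in I\}$. This set is nonempty, so the pair is not in $C$, and its points must be full. Hence $p_j^g=|I|=p_j^f$.

Call this number $p$. It belongs to $f(x)+f(y)$ and to $g(x)+g(y)$, so both ranges meet $N_{u_p}$. As $p$ can be arbitrarily large and the ranges are compact, they meet.
\end{pf}

\begin{pf}[Proof of Theorem \ref{neg} when $\Ga=\Si2$, and of Theorem \ref{opt}.(2) in rank two] By Lemmas \ref{H'rig}, \ref{crit} and \ref{wild}.(b), $O:=R\cup H'$ and $s(O)$ are $\Ga$-wild, for both classes of rank two. The right-hand side of (\ref{transl}) contains $s(O)$. It is a countable union of closed acyclic graphs, and so a thin $F_\sigma$ set. If $\Ga=\Si2$, then $O$ itself is $G_\delta$, and it is Acyclic by Lemma \ref{H'ac}.
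\end{pf}

\section{The class of closed sets}

Here the new edges are not potentially closed, so we must also control the copies of $\Go$ which use them.\medskip

\noindent{\bf Notation.} We consider walks whose edges each change one coordinate. The {\bf sign} of such an edge tells whether the walk changes $0$ into $1$ or $1$ into $0$. The {\bf type} of a walk is the sequence of the levels and signs of its edges, and its {\bf length} is the number of its edges. A walk is {\bf reduced} if consecutive edges have different levels. A reduced walk with least level $m$ is\smallskip

- {\bf protected} if its signs alternate, or its length is at most $5^{m+1}$,\smallskip

- {\bf critical} if its signs are all equal and its length is $5^{m+1}$.\smallskip

\noindent Walks of length zero are also declared protected. Critical walks are protected, and so are the subwalks and the reverse of a protected walk.

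We inductively define an oriented graph $\D_n$ and an equivalence relation $\equiv_n$ on $2^n$, starting with $\D_0:=\emptyset$. Let $S_n$ be the $\equiv_n$-class of $s_n$. Let $M_n$ be the set of words equivalent to the last vertex of a critical $s(\D_n)$-walk starting in $S_n$. We set
$$\D_{n+1}:=\{(s\varepsilon,t\varepsilon)\mid(s,t)\in\D_n\wedge\varepsilon\in2\}\cup\{(t0,t1)\mid t\in S_n\},$$
$$s\varepsilon\equiv_{n+1}t\varepsilon'\ \Leftrightarrow\ s\equiv_nt\ \wedge\ (\varepsilon=\varepsilon'\vee t\in M_n).$$
Finally, we set
$$\D:=\{(t0\gamma,t1\gamma)\mid t\in\textstyle\bigcup_nS_n\wedge\gamma\in2^\omega\},\qquad O:=\{(0\alpha,1\beta)\mid(\alpha,\beta)\in\D\},$$
and $B:=s(O)$. Note that $\Go\subseteq\D\subseteq\Eo$, and that $\D\cup\Delta(2^\omega)$ is closed. So $O$ is $D_2(\Si1)$, its closure is locally countable, and every element of $\overline B\setminus B$ has the form $(\varepsilon\alpha,(1-\varepsilon)\alpha)$.

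\begin{lem}\label{type} Two protected $s(\D_n)$-walks with equivalent first vertices and equivalent last vertices have the same type. Consequently, $O$ is Acyclic.
\end{lem}

\begin{pf} We argue by induction on $n$, the case $n=0$ being clear. Let $P$ be a protected $s(\D_{n+1})$-walk. The part of $P$ between two successive edges of level $n$ would project to a protected walk from $S_n$ to $S_n$. It would have length zero by the induction assumption, and $P$ would not be reduced. So $P$ has at most one edge of level $n$.

Assume that $P=P_1eP_2$ with $e$ of level $n$, and let $t\varepsilon$ be its last vertex. If $t\in M_n$, then $P_2$ has the type of a critical walk, by the induction assumption. But then $eP_2$ is not protected. So $t\notin M_n$. By reversal, the same holds for the first vertex.

Let $P'$ be a protected walk whose ends are equivalent to those of $P$. By the previous paragraph, the corresponding ends have the same last coordinate. So $P'=P_1'e'P_2'$, where $e'$ has level $n$ and the sign of $e$. Both $e$ and $e'$ project into the single class $S_n$. The induction assumption thus applies to the projections of $P_1,P_1'$, and to those of $P_2,P_2'$.

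If neither of the two given walks has an edge of level $n$, then we apply the induction assumption to their projections.

Finally, deleting the first coordinate in a cycle of $B$ would give a closed reduced $s(\D)$-walk of positive length with alternating signs. Its restriction to a large $n$ would contradict the first assertion.
\end{pf}

We call $f:2^\omega\to2^\omega$ {\bf straight} if it is a continuous homomorphism from $\Go$ into $\D$ or into $\D^{-1}$, and there is a strictly increasing $p_f:\omega\to\omega$ such that $f$ sends the edges of level $n$ to edges of level $p_f(n)$. Following an $s(\Go)$-path from $\alpha$ to $\alpha+\{n\}$, we see that
$$f(\alpha+\{n\})=f(\alpha)+\{p_f(n)\}$$
for all $\alpha$ and $n$. By continuity, $p_f[\omega]$ is therefore the set of coordinates which are not constant on the range of $f$.

\begin{lem}\label{levels} If $f,g$ are straight and $f^*s(\D)=g^*s(\D)$, then $p_f=p_g$.
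\end{lem}

\begin{pf} Write $p:=p_f$. Suppose, by symmetry, that $p(n)<p_g(n)$, and set $L:=5^{p(n)+1}$. Starting with an edge of level $n$, we repeatedly insert edges at the last vertex, and then choose a common tail using the density of $(s_k)$. This gives a directed $\Go$-path $P$ from $a$ to $b$, with levels $n=n_1<\dots<n_L$, and numbers $n''>n'>n_L$, such that $b$ extends $s_{n'}$ and $a':=a+\{n'\}$ extends $s_{n''}$.

We have $f(b)|p(n')\in S_{p(n')}$, and the image of the reverse of $P$ is critical. So $f(a)|p(n')\in M_{p(n')}$. It follows that $f(a)|N\equiv_Nf(a')|N$ for all $N>p(n')$. As $f(a')|p(n'')$ is in $S_{p(n'')}$, so is $f(a)|p(n'')$. Thus
$$(a,a+\{n''\})\in f^*s(\D)=g^*s(\D).$$

Let $P'$ be the walk from $a$ to $a'$ which follows $P$, crosses the edge of level $n'$, and returns along $P+\{n'\}$. Let $P''$ be the walk from $a$ to $a+\{n''\}$ which follows $P'$, crosses the edge of level $n''$, and returns along $P'+\{n''\}$. This is a reduced $s(\Go)$-walk with least level $n$ and length $4L+3\leq5^{p_g(n)+1}$. Its image under $g$ is therefore protected. But the ends of this image are also joined by a single edge, which contradicts Lemma \ref{type}.
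\end{pf}

For $f$ straight, we set $Y_f:=\{\varepsilon f(\alpha)\mid\varepsilon\in2\wedge\alpha\in2^\omega\}$. The restriction $B_f$ of $B$ to the compact set $Y_f$ is not $\pot(\Pp1)$, by Theorem \ref{KST}.(b).

\begin{lem}\label{straight} Let $\varphi,\psi$ be embeddings of a non-$\pot(\Pp1)$ relation $A$ into $B$. Then there are a compact set $K$ and straight maps $f,g$ with $f^*s(\D)=g^*s(\D)$, $Y_f\subseteq\varphi[K]$ and $Y_g\subseteq\psi[K]$.
\end{lem}

\begin{pf} Let $k_0,k_1$ be given by Theorem \ref{KST}.(b) for $A$, and $K$ be the union of their ranges. As $\Delta(2^\omega)\subseteq\overline{\Go}$, each pair $(k_0(\alpha),k_1(\alpha))$ is in $\overline A\setminus A$. So its images are in $\overline B\setminus B$. On some $N_t$ we can thus write
$$\varphi(k_0(\alpha))=\varepsilon f_0(\alpha),\qquad\varphi(k_1(\alpha))=(1-\varepsilon)f_0(\alpha),$$
with $\varepsilon$ constant and $f_0$ continuous, and similarly for $\psi$ with a map $g_0$. Each of $f_0,g_0$ is a homomorphism from $\Go\cap N_t^2$ into $\D$ or into $\D^{-1}$. Both pull $s(\D)$ back to the symmetrization of $(k_0\times k_1)^{-1}(A)\cap N_t^2$.

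The levels of the images of an edge $(s_k0\gamma,s_k1\gamma)$ under $f_0$ and $g_0$ are locally constant in $\gamma$. By uniform continuity, they tend to infinity with $k$, uniformly in $\gamma$. We build a spreading homomorphism $h$ from $\Go$ into itself with range in $N_t$. At stage $m$, we take $k=i_h(m)$ so large that these two levels exceed those fixed at the earlier stages. We then fix them by prescribing the beginning of $w_{m+1}$. The maps $f:=f_0\circ h$ and $g:=g_0\circ h$ are as required.
\end{pf}

\begin{pf}[Proof of Theorems \ref{neg} and \ref{opt}.(2) when $\Ga=\Pp1$] Let $f,g$ be straight. If $B_f$ and $B_g$ are compatible, then Lemmas \ref{straight} and \ref{levels} give straight maps $f',g'$ with $Y_{f'}\subseteq Y_f$, $Y_{g'}\subseteq Y_g$ and $p_{f'}=p_{g'}$. So $p_f[\omega]\cap p_g[\omega]$ is infinite.

Now let $A\sqsubseteq_cB$ be non-$\pot(\Pp1)$. Lemma \ref{straight} gives a straight $f$ with $B_f\sqsubseteq_cA$. When $h$ runs over the maps of Lemma \ref{many}.(b), the maps $f\circ h$ are straight and their sets of levels are pairwise almost disjoint. So the relations $B_{f\circ h}$ are pairwise incompatible and below $A$. Thus $B$ is $\Pp1$-wild, and so is $O$ by Lemma \ref{wild}.(b). The other properties of $O$ were checked above, and its closure is thin since it is locally countable.
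\end{pf}

\begin{pf}[Proof of Corollary \ref{range}] Clearly (a) implies (b). The class $\cal D$ is downward closed among the non-$\pot(\Ga)$ Borel relations. So if (c) holds, then the members of the basis of Theorem \ref{lec} which belong to $\cal D$ form a basis for $\cal D$. If (c) fails, then by Wadge's lemma $\La$ contains $G_\delta$ when the rank is at least two, and $D_2(\Si1)$ when $\Ga=\Pp1$. Theorem \ref{neg} and Lemma \ref{wild}.(a) then show that (b) fails.
\end{pf}

\section{Borel countable colorings}

The new edges will join the ends of certain infinite directed $\Go$-paths. We attach a real number to each such path, and keep the path only if this number codes its ends.\medskip

\noindent{\bf Notation.} Let $x\subsetneq y\subseteq\omega$ and $D:=y\setminus x$. We call $e=(x,y)$ an {\bf arc} if there is a linear order $\prec$ on $D$ such that $x\cup\{m\in D\mid m\prec n\}$ extends $s_n$, for each $n\in D$. This order is unique: for $m<n$ in $D$, $m\prec n$ holds exactly when $s_n(m)=1$. The path from $x|N$ to $y|N$ in the tree $s(\Go^N)$ is then directed, and adds the elements of $D\cap N$ in the order $\prec$. We set $D(e):=D$ and $\mu(e):=\min D$, and write $\lambda(e)$ for the $\prec$-last element of $D$, if there is one.

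The {\bf parent} of $b\in D$ is the $\prec$-last $a\in D$ with $a\prec b$ and $a<b$, if there is one. The {\bf degree} of $a$ is the number of elements with parent $a$. Fix a map $\nu$ from $\omega+1$ onto the non-negative rationals which vanishes at $0,1,2,3$ and $\omega$. We set
$$\rho(e):=\sup_{a\in D}\nu(\deg a).$$

A {\bf window} is a $\prec$-interval $[a,b]$ such that $b$ is the $\prec$-first element after $a$ with $b<a$. Its {\bf value} is $\nu(\deg a)$. All the elements with parent $a$ lie in the window, and its value can be computed from the ordered set $[a,b]$ alone.

Choose pairwise disjoint Cantor sets, one in each open interval with rational ends. Let $\pi:\mathbb R\to2^\omega\times2^\omega$ map each of them homeomorphically onto $2^\omega\times2^\omega$, and be constant elsewhere. We define $\W$ as the set of arcs $e$ satisfying the following conditions.\smallskip

(W1) $\mu(e)$ is the $\prec$-first element of $D(e)$, and $\lambda(e)$ exists.\smallskip

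(W2) $\rho(e)<2^{-\mu(e)}$.\smallskip

(W3) If $e\notin\Go$, then $\rho(e)>0$, $\pi(\rho(e))=e$, and, for each $r<\rho(e)$, there are arbitrarily large finite families of pairwise disjoint windows of value greater than $r$.\smallskip

\noindent Thus $\W$ is a Borel oriented graph containing $\Go$. On $\W$, the function $\rho$ vanishes exactly on $\Go$, and is injective outside $\Go$.

\begin{lem}\label{Wac} $\W$ is Acyclic.
\end{lem}

\begin{pf} Suppose that distinct arcs $e_0,\dots,e_k\in\W$ form a cycle, with $\rho(e_0)$ maximal. As $\Go$ is Acyclic, $\rho(e_0)>0$.

In the tree $s(\Go^N)$, each edge of the path of $e_0$ lies on the path of some $e_j$ with $j\geq1$. Let $I_j^N$ be the set of levels of the edges common to the paths of $e_0$ and $e_j$. It is $\prec$-convex in $D(e_0)\cap N$ and in $D(e_j)\cap N$. Along a subsequence, each $I_j^N$ converges in $2^\omega$ to a set $I_j$. This set is convex in $D(e_0)$ and in $D(e_j)$, the two orders agree on it, and the $I_j$ cover $D(e_0)$.

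In a family of pairwise disjoint windows, at most two can meet a given convex set without lying in it. By (W3), for each $r<\rho(e_0)$ some $I_j$ therefore contains a window of $e_0$ of value greater than $r$. This is also a window of $e_j$, with the same value. So $\rho(e_j)=\rho(e_0)$ for some $j\geq1$, and $e_j=e_0$, a contradiction.
\end{pf}

\begin{lem}\label{Wrig} Let $f$ be an injective continuous homomorphism from $\Go$ into $\W$, and $g$ be one from $\Go$ into $\W$ or into $\W^{-1}$. If $f^*s(\W)=g^*s(\W)$, then the ranges of $f$ and $g$ meet.
\end{lem}

\begin{pf} For $e\in\Go$, we write $fe$ and $ge$ for the elements of $\W$ joining the images of its ends. The numbers $\mu(fe),\mu(ge)$ are locally constant in $e$, and tend to infinity with the level of $e$.

We may assume that $\lambda(fe)$, $\lambda(ge)$ and $\rho(fe)$ are continuous in $e$. Indeed, refine the topology of $2^\omega$ so that, for each level, these Borel functions depend continuously on the first end of $e$. Then compose $f$ and $g$ with the homomorphism that Theorem \ref{KST}.(a) gives for $\Go$ in the finer topology.\medskip

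\noindent$\bullet$ We build a directed path by successive insertions of edges, labelled $0,1,2,\dots$ in order of insertion. In the limit, the label $j$ gives an edge $e_j\in\Go$, and the ends of the path give points $\alpha,\beta$. Each edge is inserted at a large level, and a long common word is then appended to all vertices. By continuity, this fixes $\mu$ and $\lambda$ for its two images, and we can ensure that
\begin{equation}\label{fast}
\lambda(fe_j)<\mu(fe_{j+1})\quad\mbox{and}\quad\lambda(ge_j)<\mu(ge_{j+1})\qquad\mbox{for all }j.
\end{equation}
After the first insertion, we also fix $m:=\mu(fe_0)$ and a real $q$ with $2^{-m-1}\leq q<2^{-m}$, and ensure that $\rho(fe_0)<q$. By (W2), $\rho(fe_j)<q$ will hold for all $j$. Let $\tau:2^\omega\times2^\omega\to(q,2^{-m})$ be continuous with $\pi\circ\tau$ the identity, and put $t:=\tau(f(\alpha),f(\beta))$.

The edge $1$ is put after the edge $0$, and stays last. The other edges are added in consecutive blocks, each placed just before the edge $1$. Before adding the block number $k$, we lengthen the words so that $t$ is confined to an interval of length less than $2^{-k}$. This allows us to choose $c_k\in\omega$ so that $\nu(c_k)$ is positive and $t-2^{1-k}<\nu(c_k)\leq t$, however the construction continues. If $j$ is the first unused label, then the block consists of $c_k+2$ edges, which appear along the path in the order
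$$j+1,\quad j+c_k+1,\ j+c_k,\ \dots,\ j+2,\quad j.$$

\noindent$\bullet$ The labels are ordered along the limit path in type $\omega+1$. The vertices preceding $e_1$ converge to its first end, and so do their images. Hence $e:=(f(\alpha),f(\beta))$ is an arc, and $D(e)$ is the ordered sum of the sets $D(fe_j)$, in the order of the path. We write $\mu_j:=\mu(fe_j)$ and $\lambda_j:=\lambda(fe_j)$. The first element of $D(e)$ is $\mu_0=m=\mu(e)$, and the last one is $\lambda_1$. So (W1) holds.

An element of $D(fe_j)$ other than $\mu_j$ has the same parent in $e$ as in $fe_j$, by (W1) for $fe_j$. By (\ref{fast}), the parent of $\mu_j$ for $j\geq1$ is $\lambda_i$, where $i$ is the nearest label smaller than $j$ which precedes $j$ on the path. So only the degrees of the $\lambda_i$ change, and they were $0$ before.

If the block number $k$ has least label $j$, then $\lambda_{j+1}$ has degree $c_k$ in $e$, and $[\lambda_{j+1},\mu_j]$ is a window. These windows are pairwise disjoint, and all the other $\lambda_i$ have degree at most $3$. Therefore
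\begin{equation}\label{rho}
\rho(e)=\max\big(t,\ \sup_j\rho(fe_j)\big)=t.
\end{equation}
So (W2) and (W3) hold, and $e\in\W$.\medskip

\noindent$\bullet$ It follows that $(g(\alpha),g(\beta))\in s(\W)$. If $g$ reversed the edges, then $(g(\beta),g(\alpha))$ would be in $\W$, with first element $\mu(ge_1)>\mu(ge_0)$, against (W1). So $g$ preserves the orientation, and $e':=(g(\alpha),g(\beta))\in\W$.

The computation leading to (\ref{rho}) gives $\rho(e')=\max(t,\sup_j\rho(ge_j))$. By (W2), $\rho(ge_j)$ tends to $0$. If $\rho(e')>t$, then $\rho(e')=\rho(ge_j)$ for some $j$, so $e'=ge_j$, which is false. Thus $\rho(e')=t$, and $e'=\pi(t)=e$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{col}] The graph $s(\W)$ is acyclic by Lemma \ref{Wac}, and has no Borel countable coloring since it contains $\Go$.

Let $A$ be a graph without Borel countable coloring, and $\varphi,\psi$ be embeddings of $A$ into $s(\W)$. One of $\varphi^*\W\cap\psi^*\W$ and $\varphi^*\W\cap\psi^*\W^{-1}$ has no Borel countable coloring. Theorem \ref{KST}.(a) gives an injective continuous homomorphism $k$ from $\Go$ into it. By Lemma \ref{Wrig}, the ranges of $\varphi\circ k$ and $\psi\circ k$ meet. So two restrictions of $s(\W)$ to disjoint compact sets have no common lower bound in our class.

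Let $h$ run over the maps of Lemma \ref{many}.(b). The restrictions of $s(\W)$ to the ranges of the maps $\varphi\circ k\circ h$ have no Borel countable coloring, are pairwise incompatible, and are below $A$. So $s(\W)$ is wild. As $s(\Go)$ is minimal, it is not below $s(\W)$.
\end{pf}

Unlike Theorem \ref{neg}, this proof does not give the least possible complexity of the ambient graph.\medskip

\noindent{\bf Question.} Is there a graph as in Theorem \ref{col} which lies in a $G_\delta$ acyclic graph?

\section{References}

\noindent[B]\ \ J. E. Baumgartner, Partition relations for countable topological spaces, {\it J. Combin. Theory Ser. A} 43 (1986), 178-195

\noindent[K]\ \ A. S. Kechris, {\it Classical descriptive set theory}, Springer-Verlag, 1995

\noindent[K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent[L1]\ \ D. Lecomte, On minimal non potentially closed subsets of the plane, {\it Topology Appl.} 154 (2007), 241-262

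\noindent[L2]\ \ D. Lecomte, How can we recognize potentially $\Pp\xi$ subsets of the plane?, {\it J. Math. Log.} 9 (2009), 39-62

\noindent[L3]\ \ D. Lecomte, Acyclicity and reduction, {\it Ann. Pure Appl. Logic} 170 (2019); we follow the numbering of arXiv:1607.04010 (July 2016)

\noindent[L4]\ \ D. Lecomte, On small analytic relations, arXiv:2005.13212

\noindent[L-M]\ \ D. Lecomte and B. D. Miller, Basis theorems for non-potentially closed sets and graphs of uncountable Borel chromatic number, {\it J. Math. Log.} 8 (2008)

\noindent[Lo]\ \ A. Louveau, Ensembles analytiques et bor\'eliens dans les espaces produit, {\it Ast\'erisque} 78 (1980)

\end{document}
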